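\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathscr B}
\newcommand{\HH}{\mathscr H}
\newcommand{\bb}{\mathbf b}
\newcommand{\ff}{\mathbf f}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Nonlocal minimal surfaces without bootstrap]{Smoothness and analyticity\\
of nonlocal minimal surfaces\\ without bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barrios, Figalli and Valdinoci on the
smoothness of $C^{1,\alpha}$ $s$-minimal surfaces. It uses one elementary
estimate for the fractional Laplacian and one application of the inverse
function theorem. It works for every $\alpha>0$, and it shows that these
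surfaces are in fact real analytic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nonlocal minimal surfaces were introduced by Caffarelli, Roquejoffre and
Savin~\cite{CRS} as a model for interfaces between phases that interact at long
range. Let $n\ge2$ and $s\in(0,1)$. The $s$-perimeter of a measurable set
$E\subset\R^n$ in an open set $\Omega$ is
\begin{equation}\label{per}
\Per(E,\Omega):=\frac12\iint_{\R^{2n}\setminus(\R^n\setminus\Omega)^2}
\frac{(\chi_E(X)-\chi_E(Y))^2}{|X-Y|^{n+s}}\,dX\,dY .
\end{equation}
One calls $\partial E$ an $s$-minimal surface in $\Omega$ if $E$ minimizes
\eqref{per} among the sets that agree with $E$ outside $\Omega$.

By~\cite{CRS}, such a surface is of class $C^{1,\alpha}$ wherever it is flat
enough. The step from $C^{1,\alpha}$ to $C^\infty$ is due to Barrios, Figalli
and Valdinoci~\cite{BFV}. They build, on the estimates of Caffarelli and
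Silvestre~\cite{CS}, a Schauder theory of all orders for viscosity solutions of
equations with variable kernels, and they apply it repeatedly. Figalli and
Valdinoci~\cite{FV} reduced the case of Lipschitz surfaces to this theorem.
Fall~\cite{Fall} obtained smoothness, with estimates, for Lipschitz graphs of
prescribed nonlocal mean curvature, by iterating a Schauder theory for weak
solutions. Gevrey and analytic regularity are known for other classes of
integro-differential equations~\cite{AFV,Blatt}. The analyticity of smooth
$s$-minimal surfaces is listed as an open problem in~\cite[Section 2.2]{Dip},
and we know of no earlier solution.

Here we prove the theorem of~\cite{BFV} with no iteration and with no
regularity theory for variable kernels. The argument gives the following
stronger statement.\footnote{Throughout, $d:=n-1$, and points of $\R^n$ are
written $X=(x,x_n)\in\R^d\times\R$. We denote by $B_r$ the ball of $\R^d$ with
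center $0$ and radius $r$, and we put $K_r:=B_r\times(-r,r)$. As in~\cite{CRS},
sets are identified up to null sets, and $\partial E$ consists of the points
whose neighborhoods all meet both $E$ and its complement in positive measure.}

\begin{theorem}\label{main}
Let $s\in(0,1)$ and $R>0$. Suppose that $\partial E$ is an $s$-minimal surface
in $K_R$ and that
$$\partial E\cap K_R=\{(x,u(x)):x\in B_R\},$$
where $u\in C^{1,\alpha}(B_R)$ for some $\alpha\in(0,1)$. Then $u$ is real
analytic in $B_R$. In particular, $u\in C^\infty(B_\rho)$ for every
$\rho\in(0,R)$.
\end{theorem}

This contains \cite[Theorem 1]{BFV}, where $u\in C^{1,\alpha}$ is assumed for
all $\alpha<s$. In the three situations below, $\partial E$ is known to be of
class $C^{1,\alpha}$ near the origin, by \cite[Theorem 6.1]{CRS},
\cite[Theorem 1.1]{FV} and \cite[Corollary 1]{SV} respectively. Hence
Theorem~\ref{main} yields:

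\begin{corollary}
Let $\partial E$ be an $s$-minimal surface in $\{|X|<1\}$, with
$0\in\partial E$. Then $\partial E$ is real analytic near the origin in each of
these cases:
\begin{itemize}
\item $\partial E\cap\{|X|<1\}\subset\{|x_n|\le\epsilon_\star\}$, where
$\epsilon_\star>0$ depends only on $n$ and $s$;
\item $\partial E$ is a Lipschitz graph near the origin;
\item $n=2$.
\end{itemize}
\end{corollary}

We deduce Theorem~\ref{main} from a result on small weak solutions of the
prescribed nonlocal mean curvature equation. For a function $w$ on $\R^d$ and
for $q\in\R$, set
$$
Qw(x,z):=\frac{w(x+z)-w(x)}{|z|},\qquad
F(q):=\int_0^q\frac{d\tau}{(1+\tau^2)^{(n+s)/2}} .
$$
For a bounded measurable function $b=b(x,z)$ and a Schwartz function $\varphi$
on $\R^d$, set
$$
\langle b,\varphi\rangle:=\int_{\R^d}\int_{\R^d}
b(x,z)\,\frac{\varphi(x+z)-\varphi(x)}{|z|^{d+s}}\,dx\,dz .
$$
This integral converges absolutely, because
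$\|\varphi(\cdot+z)-\varphi\|_{L^1}\le C_\varphi\min\{1,|z|\}$. Finally, let
$\HH$ be the Banach space of bounded holomorphic functions on
$\{Z\in\C^n:|Z|<2\}$, with the supremum norm.

\begin{theorem}\label{small}
Let $0<\alpha\le s<1$. There are $\varepsilon,\rho>0$, depending only on $n$,
$s$ and $\alpha$, with the following property. Let $v\in C^{1,\alpha}(\R^d)$ be
real valued and let $g\in\HH$, with
$\|v\|_{C^{1,\alpha}(\R^d)}+\|g\|_{\HH}\le\varepsilon$. If
\begin{equation}\label{eq}
\langle F(Qv),\varphi\rangle=\int_{B_1}g(x,v(x))\,\varphi(x)\,dx
\qquad\forall\,\varphi\in C^\infty_c(B_1),
\end{equation}
then $v|_{B_\rho}$ extends to a holomorphic function on
$\{a\in\C^d:|a|<\rho\}$.
\end{theorem}

The idea is to translate $v$ near the origin only. Let $\zeta$ be a cut-off
function with $\zeta(0)=1$, and put $v_a(x):=v(x+\zeta(x)a)$. Then $v_a$ solves
an equation that depends analytically on the parameter $a$, although $\zeta$ is
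not analytic. By the inverse function theorem, $v_a$ depends analytically on
$a$, and hence so does $v_a(0)=v(a)$. Everything takes place in the single space
$C^{1,\alpha}$. The nonlinear terms need no separate estimates, because the
slopes $Qw$ lie in a Banach algebra. Since we use the weak form of the equation,
no relation such as $\alpha>s/2$ is required.

This use of a parameter is Angenent's trick~\cite{Ang}. Its localized form
appears in~\cite{EPS} and~\cite[Section 3]{KL}, and it was applied to the
fractional thin obstacle problem in~\cite{KRS}. The nonlocal mean curvature has
been treated as a smooth map between H\"older spaces in work on the
corresponding flow, see~\cite{AFW} and also~\cite{MW}. We take from~\cite{BFV}
the function $F$ and the idea of moving the distant interactions to the right
hand side. The weak formulation for graphs can be found in~\cite{Fall,CL}, and
the associated area functional in~\cite{CL}. Our contribution is the functional
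setting of Lemmata~\ref{linear} and~\ref{holo}, in which the trick applies
directly to a $C^{1,\alpha}$ minimizer. No result of these papers is used in the
proofs of Theorems~\ref{main} and~\ref{small}. In particular, the linear
Schauder theory of~\cite{BFV} is neither used nor reproved.

Section~\ref{sec:small} contains the proof of Theorem~\ref{small}. In
Section~\ref{sec:main} we derive \eqref{eq} from minimality and obtain
Theorem~\ref{main} by rescaling.

\section{Proof of Theorem~\ref{small}}\label{sec:small}

In this section $0<\alpha\le s<1$, all function spaces are complex, and $C$
denotes constants that depend only on $n$, $s$ and $\alpha$.

\subsection{Toolbox}

\subsubsection{An algebra of slopes}

We write $C^\alpha$ and $C^{1,\alpha}$ for the H\"older spaces on $\R^d$, with
norms $\|w\|_{C^\alpha}:=\|w\|_{L^\infty}+[w]_\alpha$ and
$\|w\|_{C^{1,\alpha}}:=\|w\|_{L^\infty}+\|\nabla w\|_{C^\alpha}$, where
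$[\,\cdot\,]_\alpha$ is the H\"older seminorm. Let $\BB$ be the space of
continuous functions $b$ on $\R^d\times(\R^d\setminus\{0\})$ for which
$$\|b\|_{\BB}:=\sup_{z\ne0}\|b(\cdot,z)\|_{C^\alpha}<\infty .$$
Like $C^\alpha$, it is a Banach algebra with unit under pointwise
multiplication. It contains the functions $z_i/|z|$, as well as $w(x)$ and
$w(x+z)$ for every $w\in C^\alpha$. The formula
$$Qw(x,z)=\int_0^1\nabla w(x+tz)\cdot\frac z{|z|}\,dt$$
shows that $Q:C^{1,\alpha}\to\BB$ is a bounded linear operator.

A map between open subsets of complex Banach spaces is called holomorphic if it
is of class $C^1$ and its differential is complex linear. For example, a power
series with radius of convergence $1$ defines a holomorphic map from the open
unit ball of $\BB$ into $\BB$. We use the inverse function theorem in this form:
\emph{if the differential of a holomorphic map at a point has a bounded inverse,
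then the map sends a neighborhood of that point bijectively onto an open set,
and the inverse map is holomorphic.} This is the usual $C^1$ theorem
\cite[Section 10.2]{Die}, since the inverse of a complex linear map is complex
linear.

\subsubsection{A linear estimate}

Up to a constant factor, $\langle Qw,\varphi\rangle$ is the weak form of
$(-\Delta)^{(1+s)/2}w$. The next lemma inverts this operator. We prove it by the
classical device of recovering a function from its mollifications at all scales
(Calder\'on's reproducing formula).

\begin{lemma}\label{linear}
There is a bounded linear operator
$T:\BB\times C(\overline{B_1})\to C^{1,\alpha}$ with the following property. If
$w\in C^{1,\alpha}$ vanishes outside $B_1$ and
\begin{equation}\label{lin}
\langle Qw,\varphi\rangle=\langle b,\varphi\rangle+\int_{B_1}f\varphi\,dx
\end{equation}
for every Schwartz function $\varphi$, then $w=T(b,f)$.
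\end{lemma}

\begin{proof}
We first construct $T$. Given $(b,f)$, put
$M:=\|b\|_{\BB}+\|f\|_{L^\infty}$ and $b_z:=b(\cdot,z)$, and extend $f$ by zero.
For $t>0$ let $\theta_t(x):=t^{-d}e^{-\pi|x|^2/t^2}$. Let $h_t(x)$ be the right
hand side of \eqref{lin} for $\varphi=\theta_t(x-\cdot)$, that is,
\begin{equation}\label{ht}
h_t(x)=\int_{\R^d}\frac{(\theta_t*b_z)(x-z)-(\theta_t*b_z)(x)}{|z|^{d+s}}\,dz
+(\theta_t*f)(x).
\end{equation}
For $j=1,2,3$ the kernel $D^j\theta_t$ has integral zero, so that
$$|D^j(\theta_t*b_z)|\le[b_z]_\alpha\int_{\R^d}|D^j\theta_t(y)|\,|y|^\alpha\,dy
\le CMt^{\alpha-j}.$$
Hence, for $j=1,2$, the $x$-derivatives of order $j$ of the numerator in
\eqref{ht} are bounded by $CMt^{\alpha-j}\min\{1,|z|/t\}$. Using the $L^1$ and
$L^\infty$ norms of $D^j\theta_t$, we also have
$|D^j(\theta_t*f)|\le CMt^{-j}\min\{1,t^{-d}\}$. Now
$$\int_{\R^d}\frac{\min\{1,|z|/t\}}{|z|^{d+s}}\,dz=Ct^{-s},$$
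and $\min\{1,t^{-d}\}\le t^{\alpha-s}$ because $0\le s-\alpha\le d$. Therefore
$|D^jh_t|\le CMt^{\alpha-s-j}$ for $j=1,2$, which gives
\begin{equation}\label{holder}
\begin{split}
\int_0^\infty t^s\,|\nabla h_t(x)-\nabla h_t(y)|\,dt
&\le CM\int_0^\infty\min\{t^{\alpha-1},|x-y|\,t^{\alpha-2}\}\,dt\\
&\le CM|x-y|^\alpha .
\end{split}
\end{equation}
Define the positive constants
$$c:=\int_{\R^d}\frac{|e^{2\pi iz_1}-1|^2}{|z|^{d+1+s}}\,dz,\qquad
\kappa:=c\int_0^\infty t^se^{-\pi t^2}\,dt .$$
Fix a point $x_*$ with $|x_*|=2$, and for $k\ge1$ set
$$H_k:=\frac1\kappa\int_{1/k}^kt^sh_t\,dt,\qquad
U_k(x):=H_k(x)-H_k(x_*)-\nabla H_k(x_*)\cdot(x-x_*).$$
By the integrable bound in \eqref{holder}, the functions $U_k$ converge in
$C^1_{\rm loc}(\R^d)$ to a function $U$. It depends linearly on $(b,f)$, and
$$U(x_*)=0,\qquad\nabla U(x_*)=0,\qquad[\nabla U]_\alpha\le CM .$$
We fix $\psi\in C^\infty_c(B_2)$ with $\psi=1$ in $B_1$, and we define
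$T(b,f):=\psi U$. Then $\|T(b,f)\|_{C^{1,\alpha}}\le CM$.

Suppose now that $w$ is as in the statement. By \eqref{lin}, formula \eqref{ht}
remains true with $(Qw,0)$ in place of $(b,f)$. The integral then converges in
$L^1(\R^d)$, as $\|Qw(\cdot,z)\|_{L^1}\le\|\nabla w\|_{L^1}$. Taking Fourier
transforms, we find
$$
\widehat{h_t}(\xi)=e^{-\pi t^2|\xi|^2}\,\widehat w(\xi)
\int_{\R^d}\frac{|e^{2\pi iz\cdot\xi}-1|^2}{|z|^{d+1+s}}\,dz
=c\,|\xi|^{1+s}e^{-\pi t^2|\xi|^2}\,\widehat w(\xi),
$$
and so
$$\widehat{H_k}(\xi)=\widehat w(\xi)\,\frac c\kappa
\int_{|\xi|/k}^{k|\xi|}t^se^{-\pi t^2}\,dt .$$
By Plancherel's theorem, $H_k\to w$ in $L^2(\R^d)$. Thus $w-U$ is the limit in
$L^2_{\rm loc}$ of the affine functions $H_k-U_k$, and so it is affine. It
vanishes at $x_*$ together with its gradient. Hence $U=w$, and
$T(b,f)=\psi w=w$.
\end{proof}

\subsection{Local translations}

Fix a real function $\zeta\in C^\infty_c(B_1)$ with $\zeta(0)=1$. For
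$a\in\C^d$ we set
$$
\Phi_a(x):=x+\zeta(x)\,a,\qquad J_a(x):=1+\sum_{i=1}^da_i\,\partial_i\zeta(x),
$$
$$
\sigma_a(x,z):=\sum_{i=1}^d\Big(\frac{z_i}{|z|}+a_i\,Q\zeta(x,z)\Big)^2 .
$$
When $a$ is real and small, $\Phi_a$ is a smooth diffeomorphism of $\R^d$ with
Jacobian $J_a>0$. It is the identity outside the support of $\zeta$, so it maps
$B_1$ onto itself. Moreover,
\begin{equation}\label{dist}
|\Phi_a(x+z)-\Phi_a(x)|=|z|\,\sigma_a(x,z)^{1/2}.
\end{equation}
The following two expressions will appear when we change variables in
\eqref{eq}:
\begin{align*}
\bb(a,w)&:=J_a(x)\,J_a(x+z)\,\sigma_a^{-(d+s)/2}\,
F\big(\sigma_a^{-1/2}\,Qw\big),\\
\ff(a,g,w)&:=J_a(x)\,g\big(\Phi_a(x),w(x)\big).
\end{align*}
For complex arguments, $F$ is defined by its Taylor series at $0$, and the powers
of $\sigma_a$ by the binomial series in $\sigma_a-1$. All these series have
radius of convergence $1$.

\begin{lemma}\label{holo}
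In a neighborhood of the origin of $\C^d\times\HH\times C^{1,\alpha}$, the maps
$\bb$ and $\ff$ are holomorphic, with values in $\BB$ and $C(\overline{B_1})$
respectively.
\end{lemma}

\begin{proof}
The functions $J_a(x)$, $J_a(x+z)$ and $\sigma_a$ are polynomials in $a$ with
coefficients in $\BB$, and $\sigma_0=1$. Also, $Q:C^{1,\alpha}\to\BB$ is linear
and bounded. Thus $\bb$ is built from holomorphic maps by products and convergent
power series in $\BB$, so it is holomorphic.

Next, $Z:=(\Phi_a,w)\in C(\overline{B_1};\C^n)$ is a continuous affine function
of $(a,w)$, and $\sup|Z|<3/2$ when $a$ and $w$ are small. In the ball of $\C^n$
of radius $3/2$, Cauchy's estimates give $|Dg|+|D^2g|\le C\|g\|_{\HH}$. By
Taylor's formula, $(g,Z)\mapsto g\circ Z$ is then of class $C^1$, with the
complex linear differential
$(\dot g,\dot Z)\mapsto\dot g\circ Z+(Dg\circ Z)\dot Z$. Hence $\ff$ is
holomorphic.
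\end{proof}

We can therefore define, near the origin, a holomorphic map with values in
$C^{1,\alpha}$ by
$$G(a,g,w):=w-T\big(Qw-\bb(a,w),\,\ff(a,g,w)\big).$$
This map does not depend on the solution under study.

Let now $v$ and $g$ be as in Theorem~\ref{small}, with $\varepsilon$ small. For
small $a\in\R^d$, put $v_a:=v\circ\Phi_a$. The chain rule gives
\begin{equation}\label{va}
\|v_a\|_{C^{1,\alpha}}\le C\varepsilon .
\end{equation}
We claim that
\begin{equation}\label{const}
G(a,g,v_a)=G(0,g,v).
\end{equation}
Indeed, for a Schwartz function $\varphi$ let
$$\Lambda(\varphi):=\langle F(Qv),\varphi\rangle-\int_{B_1}g(x,v)\,\varphi\,dx
=\langle\bb(0,v),\varphi\rangle-\int_{B_1}\ff(0,g,v)\,\varphi\,dx .$$
Since $\varphi\circ\Phi_a^{-1}-\varphi\in C^\infty_c(B_1)$, equation \eqref{eq}
says that $\Lambda(\varphi)=\Lambda(\varphi\circ\Phi_a^{-1})$. In the integrals
that define $\Lambda(\varphi\circ\Phi_a^{-1})$ we change variables, replacing the
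points $x$ and $x+z$ by $\Phi_a(x)$ and $\Phi_a(x+z)$. By \eqref{dist}, the
result is
$$\Lambda(\varphi)=\langle\bb(a,v_a),\varphi\rangle
-\int_{B_1}\ff(a,g,v_a)\,\varphi\,dx .$$
Comparing the two expressions for $\Lambda(\varphi)$, we see that $w:=v_a-v$
satisfies \eqref{lin} with
$$b=\big(Qv_a-\bb(a,v_a)\big)-\big(Qv-\bb(0,v)\big),\qquad
f=\ff(a,g,v_a)-\ff(0,g,v).$$
As $w$ vanishes outside $B_1$, Lemma~\ref{linear} gives $v_a-v=T(b,f)$. By the
linearity of $T$, this is \eqref{const}.

\subsection{Conclusion of the proof}

We have $\bb(0,w)=F(Qw)$, $\ff(0,0,w)=0$ and $F(q)=q+O(q^3)$. Consequently
$$G(0,0,w)=w+O\big(\|w\|_{C^{1,\alpha}}^3\big)\qquad\text{in }C^{1,\alpha}.$$
So the holomorphic map $(a,g,w)\mapsto(a,g,G(a,g,w))$ fixes the origin, and its
differential there is block triangular, with identities on the diagonal. By the
inverse function theorem, it maps a neighborhood $\mathscr U$ of the origin
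bijectively onto an open neighborhood $\mathscr V$ of the origin, with
holomorphic inverse. Let $W:\mathscr V\to C^{1,\alpha}$ be the last component of
this inverse.

By \eqref{va} and the continuity of $G$, we may choose $\varepsilon$ and $\rho$,
depending only on $n$, $s$ and $\alpha$, so small that
\begin{itemize}
\item $(a,g,v_a)\in\mathscr U$, and \eqref{const} holds, for all $a\in\R^d$ with
$|a|<\rho$;
\item $(a,g,G(0,g,v))\in\mathscr V$ for all $a\in\C^d$ with $|a|<\rho$.
\end{itemize}
Then $v_a=W(a,g,G(0,g,v))$ for $a\in B_\rho$. Evaluating at $x=0$, where
$\Phi_a(0)=a$, we obtain
$$v(a)=W\big(a,g,G(0,g,v)\big)(0)\qquad\forall\,a\in B_\rho .$$
The right hand side is a holomorphic function of $a$ in
$\{a\in\C^d:|a|<\rho\}$. This proves Theorem~\ref{small}.\qed

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We compare $E$ with an entire subgraph, and we show that the difference between
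the two sets only contributes an analytic right hand side to the equation.

In the first two subsections we work in the following setting. The function
$v\in C^1_c(\R^d)$ is real, with $|v|<1$, and $S:=\{x_n<v(x)\}$. The surface
$\partial E$ is $s$-minimal in $K_5$, and
\begin{equation}\label{agree}
E\cap K_5=S\cap K_5 .
\end{equation}
We fix a real $\varphi\in C^\infty_c(B_1)$ and put
$S_t:=\{x_n<v(x)+t\varphi(x)\}$. For small $|t|$, the sets $S_t$ and $S$ differ
only inside $K_1$.

\subsection{The first variation of a subgraph}

We claim that
\begin{equation}\label{var}
\frac d{dt}\Big|_{t=0}\Per(S_t,K_5)=\langle F(Qv),\varphi\rangle .
\end{equation}
These perimeters are finite: $\partial S_t$ is a Lipschitz graph, so
$$\Per(S_t,K_5)\le C\int_{K_5}\operatorname{dist}(X,\partial S_t)^{-s}\,dX<\infty.$$
The integrands in \eqref{per} for $S_t$ and $S$ agree when $X,Y\notin K_5$.
Hence $\Per(S_t,K_5)-\Per(S,K_5)$ is an absolutely convergent integral over all
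of $\R^{2n}$. In it we write
$$X=(x,x_n),\qquad Y=(x+z,\,x_n+|z|\tau),$$
so that $dY=|z|\,dz\,d\tau$ and $|X-Y|^{-n-s}=|z|^{-n-s}F'(\tau)$. Exactly one
of $X$ and $Y$ lies in $S$ when $x_n$ is between $v(x)$ and $v(x+z)-|z|\tau$.
This is an interval of length $|z|\,|Qv-\tau|$. The same holds for $S_t$, with
$v+t\varphi$ in place of $v$. Integrating first in $x_n$, we get
\begin{multline*}
\Per(S_t,K_5)-\Per(S,K_5)\\
=\frac12\int_{\R^d}\int_{\R^d}\int_\R
\big(|Qv+tQ\varphi-\tau|-|Qv-\tau|\big)\,F'(\tau)\,d\tau\,
\frac{dx\,dz}{|z|^{d+s-1}} .
\end{multline*}
The bracket is at most $|t|\,|Q\varphi|$ in absolute value, and
$|Q\varphi|\,F'(\tau)\,|z|^{1-d-s}$ is integrable. So we may divide by $t$ and
let $t\to0$ under the integral sign. Since $F$ is odd,
$$\frac12\int_\R\operatorname{sign}(q-\tau)\,F'(\tau)\,d\tau=F(q),$$
and \eqref{var} follows.

\subsection{The exterior term and the equation}

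Let $\omega:=\chi_E-\chi_S$, which vanishes in $K_5$ by \eqref{agree}, and define
\begin{equation}\label{g}
g(X):=2\int_{\{|Y|\ge5\}}\frac{\omega(Y)}{|X-Y|^{n+s}}\,dY,\qquad|X|<2 .
\end{equation}
If $Z\in\C^n$ and $Y\in\R^n$, with $|Z|<2$ and $|Y|\ge5$, then
$$\sum_{i=1}^n(Z_i-Y_i)^2=|Y|^2(1+\lambda),\qquad
|\lambda|\le\frac{2|Z|\,|Y|+|Z|^2}{|Y|^2}\le\frac{24}{25}.$$
Thus $|Y|^{-n-s}(1+\lambda)^{-(n+s)/2}$ extends the kernel in \eqref{g}
holomorphically in $Z$, and it is bounded by $C|Y|^{-n-s}$. It follows that $g$
extends to an element of $\HH$, with
\begin{equation}\label{gbound}
\|g\|_{\HH}\le C\int_{\{|Y|\ge5\}}\frac{|\chi_E(Y)-\chi_S(Y)|}{|Y|^{n+s}}\,dY .
\end{equation}

For small $|t|$, the function $\chi_{S_t}+\omega$ is the characteristic function
of a set $E_t$ that agrees with $E$ outside $K_1$, and $E_0=E$. We insert
$\chi_{S_t}+\omega$ in \eqref{per} and expand the square. The term quadratic in
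$\omega$ does not depend on $t$, and it is finite, being at most
$\Per(K_5,\R^n)$. Since $\chi_{S_t}-\chi_S$ and $\omega$ have disjoint supports,
the mixed term differs from its value at $t=0$ by
$$-2\iint_{\R^{2n}}\frac{(\chi_{S_t}-\chi_S)(X)\,\omega(Y)}{|X-Y|^{n+s}}\,dX\,dY
=-\int_{K_1}(\chi_{S_t}-\chi_S)\,g\,dX .$$
Therefore
\begin{multline*}
\Per(E_t,K_5)-\Per(E,K_5)\\
=\Per(S_t,K_5)-\Per(S,K_5)
-\int_{B_1}\int_{v(x)}^{v(x)+t\varphi(x)}g(x,x_n)\,dx_n\,dx .
\end{multline*}
By minimality, the left hand side has a minimum at $t=0$. Differentiating and
using \eqref{var}, we conclude that \emph{$v$ satisfies \eqref{eq}, with $g$
given by \eqref{g}}.

\subsection{Rescaling and conclusion}

Let $E$ and $u$ be as in Theorem~\ref{main}. Lowering $\alpha$, we may assume
that $\alpha\le s$. Minimality is preserved by rigid motions and dilations. It
also passes from $K_R$ to its open subsets, because $\Per(E,K_R)$ is finite
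(compare $E$ with $E\setminus K_R$).

Fix $x_0\in B_R$. Near $X_0:=(x_0,u(x_0))$, the set $E$ occupies exactly one side
of the $C^{1,\alpha}$ hypersurface $\partial E$. After a rigid motion that sends
$X_0$ to the origin, we may therefore assume that, in a neighborhood of the
origin,
$$E=\{x_n<\tilde u(x)\},\qquad\tilde u\in C^{1,\alpha},\qquad
\tilde u(0)=0,\qquad\nabla\tilde u(0)=0 .$$
Take a real $\eta\in C^\infty_c(B_6)$ with $\eta=1$ in $B_5$. For small $r>0$ set
$$E^r:=\frac1r\,E,\qquad v^r(x):=\eta(x)\,\frac{\tilde u(rx)}r,\qquad
S^r:=\{x_n<v^r(x)\}.$$
Then $\|v^r\|_{C^{1,\alpha}(\R^d)}=O(r^\alpha)$ as $r\to0$. Moreover
$\partial E^r$ is $s$-minimal in $K_5$, and $E^r\cap K_5=S^r\cap K_5$. By the
previous subsection, $v^r$ solves \eqref{eq} with a right hand side $g^r\in\HH$
that obeys \eqref{gbound} for the sets $E^r$ and $S^r$. As $r\to0$, both
$\chi_{E^r}$ and $\chi_{S^r}$ tend to $\chi_{\{x_n<0\}}$ almost everywhere.
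Hence $\|g^r\|_{\HH}\to0$, by dominated convergence.

For small $r$, Theorem~\ref{small} now shows that $v^r$, and so $\tilde u$, is
real analytic near the origin. Thus, in the original coordinates, $\partial E$ is
a real analytic hypersurface near $X_0$. Its tangent plane at $X_0$ is not
vertical, because $u$ is of class $C^1$. By the analytic implicit function
theorem, $u$ is real analytic near $x_0$. Since $x_0\in B_R$ was arbitrary,
Theorem~\ref{main} is proved.\qed

\end{document}
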